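\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\refl}{ref}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}

\begin{document}
\title[A Short Proof of the Iyama--Wemyss Criterion]{A Short Proof of the Iyama--Wemyss Criterion for Derived Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
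\begin{abstract}
Let $\End_R(M)$ and $\End_R(N)$ be noncommutative crepant resolutions of a normal domain $R$. Iyama and Wemyss showed that, under a depth condition, $\Hom_R(M,N)$ is a tilting module. We prove their theorem by comparing the depth of one module with the dimension of a submodule. The Auslander--Buchsbaum formula for orders, local duality and the Acyclicity Lemma are not needed. As a result, $R$ does not have to be Cohen--Macaulay or equi-codimensional, or to have a canonical module.
\end{abstract}
\maketitle

\section{Introduction}

Bondal and Orlov \cite{BO} predicted that the derived category of a crepant resolution depends only on the variety being resolved. Van den Bergh \cite[4.6]{VdB} extended this prediction to noncommutative crepant resolutions (=NCCRs), and its purely algebraic part reads as follows.

\begin{conj}[Noncommutative Bondal--Orlov]\label{NCBO}
Any two NCCRs of a normal Gorenstein domain have equivalent derived categories.
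\end{conj}

We use the definition of NCCR from \cite[1.2]{IW}, which makes sense whether or not the base ring is Cohen--Macaulay (=CM).

\begin{defin}\label{NCCR}
An \emph{NCCR} of a normal domain $R$ is an algebra $\Lambda=\End_R(M)$, with $M\neq0$ a reflexive $R$-module, such that
\[
\depth_{R_\p}\Lambda_\p=\hgt\p=\gl\Lambda_\p\qquad\text{for every prime $\p$ of $R$.}
\]
\end{defin}

Iyama and Reiten \cite[8.8]{IR}, using a method from \cite{Iya}, settled \ref{NCBO} in dimension at most three. In higher dimensions it is open; see \cite{Eno} for a recent special case. Iyama and Wemyss \cite[1.5]{IW} removed the Gorenstein hypothesis in low dimensions, by proving the next statement for equi-codimensional CM rings with a canonical module.

\begin{thm}[=\ref{lowdim}]\label{lowintro}
Two NCCRs of a normal domain $R$ are Morita equivalent if $\dim R=2$, and derived equivalent if $\dim R=3$.
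\end{thm}

Behind this lies a criterion valid in every dimension, whose hypothesis we now recall.

\begin{defin}[{cf.\ \cite[1.6]{IW}}]\label{depthcond}
Let $\End_R(M)$ and $\End_R(N)$ be NCCRs of a normal domain $R$ of finite dimension $d\geq2$. An \emph{$M$-resolution} of $N$ is a complex
\begin{equation}\label{res}
0\to M_{d-2}\to\cdots\to M_0\to N\to0,\qquad M_i\in\add M,
\end{equation}
which $\Hom_R(M,-)$ makes exact. (One always exists, by \ref{support}.) The \emph{depth condition} holds for $(M,N)$ if \eqref{res} can be chosen so that
\[
\depth_{R_\m}\Hom_R(M_i,N)_\m\geq\hgt\m-i-1
\]
for every $i\geq0$ and every maximal ideal $\m$.
\end{defin}

The aim of this note is to give a simpler proof of that criterion. We write $(-)^*=\Hom_R(-,R)$.

\begin{thm}[=\ref{main}]\label{mainintro}
Let $\Lambda=\End_R(M)$ and $\Gamma=\End_R(N)$ be NCCRs of a normal domain $R$ of finite dimension $d\geq2$. If the depth condition holds for $(M,N)$ and for $(N^*,M^*)$, then:\\
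\textnormal{(1)} The $\Lambda$-module $T=\Hom_R(M,N)$ is tilting, and $\pd_\Lambda T\leq d-2$.\\
\textnormal{(2)} There is a derived equivalence between $\Lambda$ and $\Gamma$.
\end{thm}

The main theorem \cite[1.7]{IW} of Iyama and Wemyss is the case in which $R$ is also CM, has a canonical module, and is equi-codimensional, meaning that $\hgt\m=d$ for all $\m$. (If such a normal ring is not a domain, it is a finite product of $d$-dimensional normal domains, and \ref{mainintro} applies to each factor.)

The work lies in showing that $\Ext^n_\Lambda(T,T)=0$ for $n>0$. In \cite{IW} this is done by localizing until all these modules have finite length. That takes three tools: the Auslander--Buchsbaum formula for non-singular orders \cite[2.5]{IW}, local duality to carry the depth condition to non-maximal primes \cite[2.7]{IW}, and a two-stage version \cite[3.4]{IW} of the Acyclicity Lemma of \cite{PS}. We make no reduction to finite length, and use none of the three. The first non-zero $E=\Ext^n_\Lambda(T,T)$ would be a submodule of a cokernel $C$, and for $R$ local we would get
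\[
d-n-1\leq\depth C\leq\dim E\leq d-n-2.
\]
The first inequality is the depth lemma, and the second holds for any non-zero submodule. The third is immediate from \ref{NCCR} once one sees that $T$ is a second syzygy over $\Lambda$. We quote only textbook facts and the theorem that tilting modules give derived equivalences.

Several ingredients are borrowed. The module $T$, the complex along which depth is counted, and the use of $(N^*,M^*)$ for the last tilting axiom are those of \cite{IW}. Bounding the projective dimension of $\Hom_R(M,N)$ by writing it as a second syzygy is Auslander's device; see \cite[1.6]{Wem} for the case $R\in\add M$. Our two preliminary lemmas are known, and we prove them in full: \ref{submodule} is a form of \cite[1.2.13]{BH}, and \ref{syzygy} belongs to the theory of reflexive equivalence \cite[2.4]{IR}. A lower bound on the dimension of the first non-zero homology of a complex also appears in Bath's noncommutative acyclicity lemma \cite{Bath}.

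We know of no earlier proof of the criterion in arbitrary dimension other than that of \cite{IW}. In dimension three there are short accounts in \cite[2.14]{Wem} and, for a related vanishing statement, in \cite[\S2.2]{VdB2}; both rest on the Auslander--Buchsbaum formula. The low-dimensional results are extended in \cite{QWZ} to algebras that are not finite over their centres.

\medskip
\noindent
{\bf Conventions.}
Rings are noetherian, and $R$ is commutative. Modules are finitely generated, and are left modules unless we say otherwise. As in \cite{IW}, the composite of $f$ followed by $g$ is written $fg$, so $\End_R(M)$ acts on $\Hom_R(M,X)$ from the left and on $\Hom_R(X,M)$ from the right. The direct summands of the modules $M^a$ form the category $\add M$, and the reflexive $R$-modules form the category $\refl R$. The zero module has infinite depth.

\section{Preliminaries}

Over a local ring, the \emph{depth lemma} \cite[1.2.9]{BH} says that an exact sequence $0\to A\to B\to C\to0$ gives
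\begin{equation}\label{depthlemma}
\depth C\geq\min\{\depth A-1,\ \depth B\}.
\end{equation}
The main proof needs one more property of depth.

\begin{lemma}\label{submodule}
If $0\neq E\subseteq C$ are modules over a local ring $(R,\m)$, then $\depth C\leq\dim E$.
\end{lemma}
\begin{proof}
We use induction on $\depth C$, the case of depth zero being trivial. Let $x\in\m$ be regular on $C$. By Krull's intersection theorem there is a largest $k$ with $E\subseteq x^kC$. Dividing by $x^k$ replaces $E$ by an isomorphic submodule, so we may assume $E\not\subseteq xC$. The image of $E$ in $C/xC$ is then a non-zero quotient of $E/xE$, whence
\[
\depth C-1=\depth C/xC\leq\dim E/xE=\dim E-1.\qedhere
\]
\end{proof}

Now let $R$ be a normal domain. We use two standard properties of reflexive modules \cite[VII.4.2]{Bou}. First, a map between reflexive modules is bijective if it is so at each prime of height one. Second, the kernel of such a map is reflexive. The latter shows that if $X$ and $Y$ are modules over a module-finite $R$-algebra $A$, and $Y\in\refl R$, then $\Hom_A(X,Y)\in\refl R$, since this is the kernel of a map $Y^a\to Y^b$.

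\begin{lemma}\label{syzygy}
Let $R$ be a normal domain and $M,N\in\refl R$ with $M\neq0$. Put $\Lambda=\End_R(M)$ and $T=\Hom_R(M,N)$.\\
\textnormal{(1)} For $X\in\refl R$, composition of maps gives natural isomorphisms
\begin{align*}
\alpha_X&\colon\Hom_R(X,N)\to\Hom_\Lambda(\Hom_R(M,X),T),\\
\beta_X&\colon\Hom_R(M,X)\to\Hom_{\Lambda^{\op}}(\Hom_R(X,M),\Lambda).
\end{align*}
In particular, $\alpha_N$ is a ring isomorphism $\End_R(N)\cong\End_\Lambda(T)$.\\
\textnormal{(2)} There is an exact sequence of $\Lambda$-modules $0\to T\to\Lambda^a\to\Lambda^b\to Z\to0$.
\end{lemma}
\begin{proof}
(1) Both maps are bijective for $X=M$, and hence for $X\in\add M$. In general they are maps between reflexive $R$-modules, and they commute with localization, so we may localize at a prime $\p$ of height one. Over the discrete valuation ring $R_\p$ the modules $X_\p$ and $M_\p\neq0$ are free, so $X_\p\in\add M_\p$.\\
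(2) Take a presentation $\Lambda^b\to\Lambda^a\to\Hom_R(N,M)\to0$ of right $\Lambda$-modules. Apply $\Hom_{\Lambda^{\op}}(-,\Lambda)$, and use the $\Lambda$-linear isomorphism $\beta_N$.
\end{proof}

We end the section with the notion of tilting module that appears in the theorem.

\begin{defin}[\cite{Hap,Miy}]\label{tilting}
A $\Lambda$-module $T$ is \emph{tilting} if
\begin{itemize}
\item[(i)] it has finite projective dimension,
\item[(ii)] $\Ext^n_\Lambda(T,T)$ vanishes for $n\geq1$, and
\item[(iii)] $\Lambda$ has a finite coresolution $0\to\Lambda\to T_0\to\cdots\to T_t\to0$ by modules in $\add T$.
\end{itemize}
\end{defin}

For such a $T$, the rings $\Lambda$ and $\End_\Lambda(T)$ are derived equivalent \cite{Hap}, \cite[6.4]{Ric}.

\section{Proof of Main Theorem}

From now on $R$ is a normal domain of finite dimension $d\geq2$, the algebras $\Lambda=\End_R(M)$ and $\Gamma=\End_R(N)$ are NCCRs, and $T=\Hom_R(M,N)$.

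\begin{lemma}\label{support}
Let $Y$ be a $\Lambda$-module, $\p$ a prime of $R$, and $n\geq1$. If $\Ext^n_\Lambda(T,Y)_\p\neq0$, then $\hgt\p\geq n+2$. Consequently $\pd_\Lambda T\leq d-2$, and $N$ has an $M$-resolution.
\end{lemma}
\begin{proof}
By \ref{syzygy}(2) we have $\Ext^n_\Lambda(T,Y)_\p\cong\Ext^{n+2}_{\Lambda_\p}(Z_\p,Y_\p)$, which vanishes when $n+2>\gl\Lambda_\p=\hgt\p$. Taking $n=d-1$ gives $\pd_\Lambda T\leq d-2$. The projective $\Lambda$-modules are the $\Hom_R(M,M')$ with $M'\in\add M$. By Yoneda's lemma, a projective resolution of $T$ of length $d-2$ therefore comes from a complex \eqref{res}.
\end{proof}

The next statement is the heart of the proof.

\begin{prop}\label{rigid}
Suppose that \eqref{res} satisfies the inequalities in \ref{depthcond}. Then $\Ext^n_\Lambda(T,T)=0$ for all $n\geq1$, and applying $\Hom_R(-,N)$ to \eqref{res} gives an exact sequence
\begin{equation}\label{cores}
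0\to\Gamma\to X^0\to\cdots\to X^{d-2}\to0,\qquad X^i:=\Hom_R(M_i,N).
\end{equation}
\end{prop}
\begin{proof}
The isomorphism $\alpha$ identifies the complex \eqref{cores} with $\Hom_\Lambda(-,T)$ applied to an augmented projective resolution of $T$. So it is exact at $\Gamma$ and at $X^0$, and for $n\geq1$ its cohomology at $X^n$ is $\Ext^n_\Lambda(T,T)$.

Suppose that $E:=\Ext^n_\Lambda(T,T)\neq0$, with $n\geq1$ least. Then there is an exact sequence
\[
0\to\Gamma\to X^0\to\cdots\to X^n\to C\to0\qquad\text{with }E\subseteq C.
\]
Localize it at a maximal ideal $\m$ with $E_\m\neq0$, and put $h=\hgt\m$. We have $\depth\Gamma_\m=h$ and $\depth X^i_\m\geq h-i-1$. Using \eqref{depthlemma} for $i=0,\dots,n$ in turn, the cokernel of the map into $X^i_\m$ has depth at least $h-i-1$. On the other hand, \ref{support} says that every prime in the support of $E_\m$ has height at least $n+2$. With \ref{submodule} this gives
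\[
h-n-1\leq\depth C_\m\leq\dim E_\m\leq h-n-2,
\]
which is absurd.
\end{proof}

The theorem follows by using \ref{rigid} twice.

\begin{thm}\label{main}
If the depth condition holds for $(M,N)$ and for $(N^*,M^*)$, then:\\
\textnormal{(1)} The $\Lambda$-module $T$ is tilting, and $\pd_\Lambda T\leq d-2$.\\
\textnormal{(2)} There is a derived equivalence between $\Lambda$ and $\Gamma$.
\end{thm}
\begin{proof}
Since $\End_\Lambda(T)\cong\Gamma$ by \ref{syzygy}(1), it is enough to prove (1). The bound on $\pd_\Lambda T$ is in \ref{support}, and \ref{tilting}(ii) is in \ref{rigid}. It remains to check \ref{tilting}(iii).

As $(-)^*$ is a duality on $\refl R$, we have $\End_R(N^*)\cong\Gamma^{\op}$ and $\End_R(M^*)\cong\Lambda^{\op}$. These are again NCCRs, because a noetherian ring has equal left and right global dimensions. Thus \ref{rigid} applies to $(N^*,M^*)$, and provides a complex
\[
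0\to L_{d-2}\to\cdots\to L_0\to M^*\to0,\qquad L_i\in\add N^*,
\]
which $\Hom_R(-,M^*)$ makes exact. Now $\Hom_R(L,M^*)\cong\Hom_R(M,L^*)$ naturally in $L$, and $M^{**}=M$. Hence the complex of $\Lambda$-modules
\begin{equation}\label{generation}
0\to\Lambda\to\Hom_R(M,L_0^*)\to\cdots\to\Hom_R(M,L_{d-2}^*)\to0
\end{equation}
is exact. Each $L_i^*$ lies in $\add N$, so the terms after $\Lambda$ lie in $\add T$.
\end{proof}

In low dimensions the hypothesis of \ref{main} always holds.

\begin{cor}\label{lowdim}
The NCCRs $\Lambda$ and $\Gamma$ are Morita equivalent if $d=2$, and derived equivalent if $d=3$.
\end{cor}
\begin{proof}
A reflexive module over a normal domain has depth at least $\min\{2,\hgt\m\}$ at $\m$ \cite[1.4.1, 2.2.22]{BH}, and for $d\leq3$ this is at least $\hgt\m-1$. So the resolutions given by \ref{support} for $(M,N)$ and $(N^*,M^*)$ satisfy the inequalities in \ref{depthcond}, and \ref{main} applies. If $d=2$, then $T$ is projective and \eqref{generation} shows that $\Lambda\in\add T$. Thus $T$ is a progenerator with endomorphism ring $\Gamma$.
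\end{proof}

\end{document}
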